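# Hahn's theorem for matrix orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Moral and Velázquez characterized the matrix orthogonal polynomials with orthogonal first derivatives by a Pearson equation. We show that the Pearson equation already follows from a three-term recurrence, possibly degenerate and valid only in large degree, for the derivatives of any one order. We then determine the structure of the weights. If the polynomials and their $k$-th derivatives are both orthogonal for positive definite matrix measures, the weight is congruent to a direct sum of Hermite, Laguerre and Jacobi weights multiplied by matrix polynomials. For $2\times2$ matrices and $k=1$ there are exactly five irreducible families. We also answer negatively a positivity question of Cantero, Moral and Velázquez, and show that orthogonality of the derivatives does not imply a Bochner-type differential equation of any order.

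## 1. Introduction

### Notation

Let $\mathcal F$ be the dual space of $\mathbb C[x]$. For $z\in\mathcal F$ and polynomials $f,p$, put $(fz)(p)=z(fp)$, $z'(p)=-z(p')$ and $\int z=z(1)$. Differentiation is injective on $\mathcal F$, and its image is $\{z:\int z=0\}$.

A *matrix functional* is an $N\times N$ matrix $u$ over $\mathcal F$. Its moments are $\mu_n=\int x^nu$. It is *Hermitian* if all $\mu_n$ are Hermitian. It is *quasi-definite*, respectively *positive definite*, if all the block matrices $(\mu_{i+j})_{i,j=0}^n$ are invertible, respectively positive definite. It is *irreducible* if no congruent functional $TuT^*$, with $T\in GL_N(\mathbb C)$, is block diagonal. For a rational matrix $F$ we write $F^*(x)=F(\bar x)^*$.

A quasi-definite $u$ has unique monic matrix polynomials $P_n$ of degree $n$ with $\int x^iP_nu=0$ for $i<n$. We call such a sequence *orthogonal*. It satisfies a three-term recurrence and determines $u$ up to an invertible constant right factor. Its monic $k$-th derivatives are
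$$P_n^{[k]}=\frac{n!}{(n+k)!}\,P_{n+k}^{(k)}.$$
We say that $u$ *satisfies a Pearson equation* if there are matrix polynomials $\Phi,\Psi$ with
$$(u\Phi)'=u\Psi,\qquad \deg\Phi\le2,\quad \deg\Psi\le1,\quad\det\Phi\not\equiv0.\tag{P}$$

### Known results

For $N=1$, Hahn [7] and Krall [11] showed that orthogonality of the derivatives of some fixed order characterizes the classical polynomials. See [12] for scalar generalizations.

For matrices, the best general characterization I know is that of Cantero, Moral and Velázquez [2, Theorem 3.14]. For quasi-definite $u$ they prove the equivalence of:

- equation (P);
- orthogonality of $(P_n^{[1]})$;
- a relation $P_n=\frac1{n+1}P_{n+1}'+a_nP_n'+b_nP_{n-1}'$ for all $n$, with $\gamma_n-b_n$ invertible, where $\gamma_n$ is the coefficient of $P_{n-1}$ in $xP_n$.

They deduce that the higher derivatives are then orthogonal. They also prove that positive definite solutions with scalar $\Phi$ are diagonalizable.

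In [2, §5] they pose the problem of deciding when $\Phi$ can be chosen with $u\Phi$ Hermitian. In that case the $P_n$ satisfy a second order differential equation, by a theorem of Durán [4]. They suggest that $u\Phi$ can be made positive definite whenever $u$ is positive definite.

Later work constructed solutions of (P) of arbitrary size, of Gegenbauer [9], Hermite [8] and Laguerre [10] type, and a $2\times2$ family of Jacobi type [1]. Each is a classical scalar weight times a matrix polynomial; compare [5, §3]. Casper and Yakimov [3] treat the different problem of classifying weights with a second order differential operator, under a fullness hypothesis on the algebra of such operators.

### New results

**Theorem 1.** *Let $u$ be quasi-definite. The following are equivalent, where $B_n,C_n$ denote arbitrary constant matrices.*

- **(a)** *$u$ satisfies a Pearson equation.*
- **(b)** *$(P_n^{[k]})_n$ is orthogonal for every $k\ge1$.*
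- **(c)** *$(P_n^{[k]})_n$ is orthogonal for some $k\ge1$.*
- **(d)** *For some $k\ge1$ and all large $n$, $\;xP_n^{[k]}=P_{n+1}^{[k]}+B_nP_n^{[k]}+C_nP_{n-1}^{[k]}$.*
- **(e)** *For some $k\ge1$ and all large $n$, $\;P_n^{[k-1]}=P_n^{[k]}+B_nP_{n-1}^{[k]}+C_nP_{n-2}^{[k]}$.*
- **(f)** *There are $k\ge1$ and $l\ge0$ with $l\ne k$, and an orthogonal sequence $(\widetilde P_n)$, such that $P_n^{[k]}=\widetilde P_n^{[l]}$ for all large $n$.*

Compared with [2], the order $k$ is arbitrary, the invertibility condition is removed, and finitely many degrees may be ignored. The proof does not use the theorem of [2].

The classical weights are listed below, with $\alpha,\beta>-1$. The last two columns are used in Theorem 3.

| Type | Interval $J$ | $w$ | $\sigma$ | $y$ | $s$ |
|---|---|---|---|---|---|
| Hermite | $\mathbb R$ | $e^{-x^2}$ | $1$ | $1$ | $0$ |
| Laguerre | $(0,\infty)$ | $x^\alpha e^{-x}$ | $x$ | $1$ | $1,2$ |
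| Jacobi | $(0,1)$ | $x^\alpha(1-x)^\beta$ | $x(1-x)$ | $1-x$ | $1,2$ |

**Theorem 2.** *Let $u$ be positive definite and irreducible, and let it satisfy (P). Assume one of the following.*

1. *For some $k\ge1$, $(P_n^{[k]})$ is orthogonal for a Hermitian functional.*
2. *$u=W\,dx$ on an open interval, where $W$ is real analytic and positive definite, and $\int e^{\varepsilon|x|}\operatorname{tr}W\,dx<\infty$ for some $\varepsilon>0$.*

*Then, after a real affine change of variable,*
$$u=w(x)Q(x)\,dx\quad\text{on }J,$$
*where $w$ is a classical weight and $Q=Q^*$ is a matrix polynomial. Every complex zero of $\det Q$ is a zero of $\sigma$, and $\det\Phi$ is a constant multiple of $\sigma^N$.*

*Consequently, if $(P_n)$ and some $(P_n^{[k]})$, $k\ge1$, are both orthogonal for positive definite functionals, then the functional of $(P_n)$, irreducible or not, is congruent to a direct sum of affine images of such weights.*

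Case 1 and the last assertion assume nothing about the support or regularity of a measure.

**Theorem 3.** *Let $N=2$ and let $u$ be positive definite and irreducible. Then $(P_n^{[1]})$ is orthogonal for a Hermitian functional if and only if, up to congruence and a real affine change of variable,*
$$u=w(x)\begin{pmatrix}x^2+tx^s&xy\\xy&y^2\end{pmatrix}dx\quad\text{on }J,\qquad t>0,\tag{1}$$
*with $(J,w,y,s)$ one of the five choices in the table. In that case every $(P_n^{[k]})$ is orthogonal for a positive definite weight.*

This solves the problem of [2, §5] for irreducible positive definite $2\times2$ functionals. The Hermite and Laguerre families are Examples 2–4 of [2], and Jacobi examples appear in [1, 9]. What is new is that the list is complete. For $N\ge3$ we obtain the structure in Theorem 2 but no explicit list.

**Theorem 4.** *Let $E_1=\begin{pmatrix}1&0\\0&0\end{pmatrix}$ and $E_2=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}$. The following functionals are positive definite and irreducible, and satisfy (P):*
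$$u_1=e^{-x}\begin{pmatrix}1+x&x^2\\x^2&x^3\end{pmatrix}\mathbf 1_{(0,\infty)}\,dx,\qquad 
u_2=\big(E_1\mathbf 1_{(-2,-1)}+I\,\mathbf 1_{(-1,1)}+E_2\mathbf 1_{(1,2)}\big)\,dx.$$

1. *For $u_1$, the sequence $(P_n^{[1]})$ is not orthogonal for any Hermitian functional.*
2. *For $u_2$, no $(P_n^{[k]})$ with $k\ge1$ is orthogonal for a Hermitian functional. Moreover, suppose that $\sum_{i=0}^mP_n^{(i)}G_i=\Lambda_nP_n$ for all $n$, with fixed matrix polynomials $G_i$ and constant matrices $\Lambda_n$. Then $G_0$ is a scalar constant and $G_i=0$ for $i\ge1$.*

So the positivity suggested in [2] fails, and Theorem 2 is false if both of its alternative hypotheses are dropped.

## 2. A dimension count

Let $u$ be quasi-definite. Let $\mathcal P=\mathbb C^N[x]$ be the space of column polynomials, and $\mathcal P_n$ the subspace of degree at most $n$. The map $f\mapsto uf$ is injective on $\mathcal P$. For $z\in\mathcal F^N$,
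$$z\in u\mathcal P_m\iff \textstyle\int P_nz=0\ \text{ for all }n>m.\tag{2}$$
The forward implication is orthogonality. For the converse, choose $f\in\mathcal P_m$ such that $z$ and $uf$ have the same moments up to order $m$. Then $\int P_n(z-uf)=0$ for every $n$, so $z=uf$.

Let $K\subset\mathbb C^N$ be a subspace of dimension $r$. Assume that either $K=\mathbb C^N$ or $u$ is positive definite. Let $K_n$ be the space of $K$-valued polynomials of degree at most $n$, with $K_n=0$ for $n<0$. For $j\ge0$ define
$$H_j(n)=\{z\in\mathcal F^N:\ z^{(i)}\in uK_{n-i}\ \text{ for }0\le i\le j\},$$
$$e_j(n)=r(n+1-2j)-\dim H_j(n)\qquad(n\ge2j-1).$$
Note that $e_0\equiv0$.

**Lemma 5.** *Suppose $e_k(n)\le0$ for some $k\ge1$ and some $n\ge2k$. Then $e_j\equiv0$ for all $j$, and*
$$H_j(n+1)=H_j(n)+xH_j(n)\qquad(n\ge2j).\tag{3}$$

*Proof.* **Step 1: $e_j\ge0$.** If $z\in H_j(n)$, then $z^{(j)}=uf$ with $f\in K_{n-j}$ and $\int x^iuf=0$ for $i<j$. The map $z\mapsto f$ is injective. By the assumption on $u$ and $K$, its image meets $K_{j-1}$ only in $0$. Hence $\dim H_j(n)\le r(n-j+1)-rj$ for $n\ge 2j-1$. Thus $e_j\ge0$ and $e_j(2j-1)=0$.

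**Step 2: concavity in $n$.** If $z^{(i)}=uf_i$, then $(xz)^{(i)}=u(xf_i+if_{i-1})$. Therefore $H_j(n)+xH_j(n)\subset H_j(n+1)$. If both $z$ and $xz$ lie in $H_j(n)$, the same formula gives $f_i\in K_{n-1-i}$ by induction on $i$. So
$$H_j(n)\cap xH_j(n)=xH_j(n-1).$$
Multiplication by $x$ is injective on $u\mathcal P$. It follows that
$$\dim H_j(n+1)\ge\dim\big(H_j(n)+xH_j(n)\big)=2\dim H_j(n)-\dim H_j(n-1).\tag{4}$$
Hence $e_j$ is concave. Being a nonnegative infinite sequence, it is also nondecreasing. If it vanishes at one $n\ge2j$, then $e_j(2j)=e_j(2j-1)=0$, and concavity gives $e_j\equiv0$. In particular $e_k\equiv0$.

**Step 3: comparison of orders.** For $j\ge1$, differentiation induces an injection
$$H_j(n+1)/H_{j+1}(n+1)\longrightarrow H_{j-1}(n)/H_j(n).\tag{5}$$
For large $n$, the target has dimension $2r+\Delta_j(n)$, where $\Delta_j=e_j-e_{j-1}$. So $\Delta_{j+1}(n+1)\le\Delta_j(n)$. For $1\le j\le k$ and large $n$ this gives
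$$\Delta_j(n)\ge\Delta_{k+1}(n+k+1-j)=e_{k+1}(n+k+1-j)\ge0.$$
But $\Delta_1+\dots+\Delta_k=e_k=0$. Hence $\Delta_1(n)=0$ for large $n$.

By (5) again, each $\Delta_j(n)$ is nonpositive for large $n$, and so is each $e_j(n)$. Steps 1 and 2 now give $e_j\equiv0$. Equality then holds in (4), which proves (3). ∎

### Proof of Theorem 1

Take $K=\mathbb C^N$. Let (E) be the statement that all $e_j$ vanish identically.

**(a) ⇒ (E).** The columns of $u\Phi$ are $N$ independent elements of $H_1(2)$. So $e_1(2)\le0$, and Lemma 5 applies.

**(E) ⇒ (a) and (b).** Let $v_j=u\Phi_j$ be a matrix whose columns form a basis of $H_j(2j)$. By (3) and a comparison of dimensions,
$$q\mapsto v_jq\quad\text{is a bijection }\ \mathcal P_m\to H_j(2j+m).\tag{6}$$
Thus multiplication by $\Phi_j$ is injective on $\mathcal P$, so $\det\Phi_j\not\equiv0$. The case $j=1$ gives (a).

Let $q\in\mathcal P_m$. Then $(v_jq)^{(j)}=uf$ with $f\in\mathcal P_{m+j}$. For $n>m$ we get
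$$\textstyle\int P_{n+j}^{(j)}v_jq=(-1)^j\int P_{n+j}uf=0.$$
It remains to see that $v_j$ is quasi-definite. If the moments of $v_jq$ vanish up to order $m$, those of $uf$ vanish up to order $m+j$. Then $f=0$, so $q=0$. Hence $v_j$ is quasi-definite, and its orthogonal sequence is $(P_n^{[j]})$.

**The easy implications.** Clearly (b) ⇒ (c) ⇒ (d), and (c) ⇒ (f) with $l=0$. Differentiating the recurrence $xP_n=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1}$ gives
$$xP_n^{(k)}+kP_n^{(k-1)}=P_{n+1}^{(k)}+\beta_nP_n^{(k)}+\gamma_nP_{n-1}^{(k)},$$
which shows (d) ⇔ (e).

It remains to deduce (E) from (d) and from (f). Using (2), put
$$Z_m=\{z\in\mathcal F^N:\textstyle\int P_n^{[k]}z=0\text{ for all }n>m\}=\{z:\ z^{(k)}\in u\mathcal P_{m+k}\}.$$
The moments of orders $0,\dots,m$ of an element of $Z_m$ can be prescribed freely, and they determine it. So $\dim Z_m=N(m+1)$. Consider the condition
$$xZ_m\subset Z_{m+1}\quad\text{for all large }m.\tag{7}$$

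**(7) ⇒ (E).** Let $m$ be large and $z\in Z_m$. Then $(x^iz)^{(k)}\in u\mathcal P_{m+k+i}$ for all $i$. Leibniz' rule and induction on $i$ give $z^{(k-i)}\in u\mathcal P_{m+k+i}$ for $0\le i\le k$. Thus $Z_m\subset H_k(m+2k)$. So $e_k(m+2k)\le0$, and Lemma 5 applies.

**(d) ⇒ (7).** This is immediate from the first description of $Z_m$.

**(f) ⇒ (7).** Let $m$ be large and suppose $\zeta'\in Z_m$. Since $(x\zeta'-k\zeta)^{(k)}=x\zeta^{(k+1)}$, we have $x\zeta'-k\zeta\in Z_{m+1}$. For large $m$, the sequence $(\widetilde P_n^{[l]})$ defines the same spaces $Z_m$, so also $x\zeta'-l\zeta\in Z_{m+1}$. As $k\ne l$,
$$\zeta'\in Z_m\ \Longrightarrow\ \zeta\in Z_{m+1}\ \text{ and }\ x\zeta'\in Z_{m+1}.\tag{8}$$

Now let $z\in Z_{m+1}$. Choose an element of $Z_m$ with zeroth moment $0$ and first moment $-\int z$. It equals $\zeta'$ for some $\zeta$ with $\int\zeta=\int z$. By (8), $(x\zeta)'\in Z_{m+1}$, and (8) again gives $x\zeta\in Z_{m+2}$. Also $z-\zeta$ lies in $Z_{m+1}$ and is a derivative, so (8) gives $x(z-\zeta)\in Z_{m+2}$. Hence $xz\in Z_{m+2}$. ∎

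### Two consequences

Assume (P). We keep the notation $v_j=u\Phi_j$, with $\Phi_0=I$ and $\Phi_1=\Phi$. Any orthogonality functional of $(P_n^{[j]})$ is an admissible choice of $v_j$.

**Lemma 6.** *We have $\Phi\mathcal P+\Psi\mathcal P=\mathcal P$, and $\det\Phi_j=c_j(\det\Phi)^j$ with constants $c_j\ne0$.*

*Proof.* By (6),
$$M_j:=v_j\mathcal P=\{z:\ z,z',\dots,z^{(j)}\in u\mathcal P\}.$$
Differentiation induces an injection $M_j/M_{j+1}\to M_{j-1}/M_j$. It is $\mathbb C[x]$-linear, because $(xz)'-xz'=z\in M_j$. It is surjective, because both sides of (5) have dimension $2N$ for large $n$. Surjectivity for $j=1$, together with $(u\Phi q)'=u(\Psi q+\Phi q')$, gives the first assertion.

The module $M_0/M_j\cong\mathcal P/\Phi_j\mathcal P$ therefore has a filtration with $j$ quotients, each isomorphic to $\mathcal P/\Phi\mathcal P$. By the Smith normal form, the characteristic polynomial of $x$ on $\mathcal P/F\mathcal P$ is $\det F$ up to a constant factor. This gives the second assertion. ∎

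**Lemma 7.** *Let $u$ be positive definite and irreducible, and let $k\ge1$. Write $v_k^{(i)}=uF_i$ for $0\le i\le k$. Then the coefficients of the matrix polynomials $F_0,\dots,F_k$ have no common invariant subspace other than $0$ and $\mathbb C^N$.*

*Proof.* Let $K$ be invariant, of dimension $r$, and form the spaces $H_j(n)$ for this $K$. Then $v_kK\subset H_k(2k)$, so Lemma 5 applies and $\dim H_1(n+1)=rn$.

The derivatives of the elements of $H_1(n+1)$ form a subspace of codimension $r$ in $uK_n$ on which $\int$ vanishes. Hence $\sum_{i\le n}\mu_iK$ has dimension at most $r$, so $\mu_iK\subset\mu_0K$ for all $i$. The complementary subspaces $K$ and $(\mu_0K)^\perp$ are then orthogonal for every form $\mu_i$. By irreducibility, one of them is zero. ∎

## 3. Proof of Theorem 2

Put $A=(\Psi-\Phi')\Phi^{-1}$. We use two standard facts.

First, a positive definite functional is represented by a positive semidefinite matrix measure on $\mathbb R$. This is the matrix Hamburger theorem; see [2, Remark 2.6].

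Second, suppose the trace of this measure has an *exponential moment*, meaning that it integrates some $e^{\varepsilon|x|}$. Then every linear differential identity with polynomial coefficients among the entries of $u$ also holds in the sense of distributions. Indeed, the Fourier transform of the difference of the two sides is analytic in a strip and has zero Taylor series at $0$.

### Step 1: reduction to a scalar function

We prove the following statement under either hypothesis.

> **(R)** The functional $u$ is given by a positive semidefinite matrix measure with an exponential moment. Outside a finite subset of $\mathbb R$ this measure is $wQ\,dx$. Here $Q=Q^*$ is a matrix polynomial whose entries have no common zero, $\det Q\not\equiv0$, and $w$ is a real analytic function with $w'=\rho w$ for a single $\rho\in\mathbb R(x)$.

At this stage $w$ may vanish identically on some of the complementary intervals. It cannot vanish on all of them, since a positive definite functional is not finitely supported.

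**Case 1.** Choose $v_k$ Hermitian, so that $uF_i=F_i^*u$ for $0\le i\le k$. Differentiation extends to $\mathbb C(x)\otimes_{\mathbb C[x]}\mathcal F$ by the quotient rule. There, (P) and its adjoint read $u'=uA=A^*u$.

Let $U$ be the $\mathbb C(x)$-span of the entries of $u$ in this space. It is closed under differentiation. The element $\omega=\operatorname{tr}u$ is nonzero in $U$, because $\int gg^*\omega>0$ for every polynomial $g\neq0$. We claim that $\dim U=1$.

Let $b$ be a column listing a basis of $U$. Then $b'=Bb$ for a rational matrix $B$, and $u=\sum_\nu R_\nu b_\nu$ for rational matrices $R_\nu$. Fix a disc free of poles of $B$, $A^*$ and the $R_\nu$. For a solution $\eta$ of $\eta'=B\eta$ on the disc, put $Y_\eta=\sum_\nu R_\nu\eta_\nu$.

The substitution $b\mapsto\eta$ is $\mathbb C(x)$-linear and commutes with differentiation. Hence
$$Y_\eta'=A^*Y_\eta,\qquad Y_\eta F_i=F_i^*Y_\eta.$$
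Also $Y_\eta\not\equiv0$ for $\eta\ne0$, since the entries of $u$ span $U$.

By the first equation, $\ker Y_\eta(x)$ does not depend on $x$. By the second, this kernel is invariant under all $F_i(x)$. So by Lemma 7, $\det Y_\eta(x_0)\ne0$ for every $\eta\ne0$, where $x_0$ is a fixed point of the disc. But $\eta\mapsto\det Y_\eta(x_0)$ is a homogeneous polynomial of degree $N$ on a complex space of dimension $\dim U$. It has a nontrivial zero unless $\dim U=1$. This proves the claim.

Clearing denominators, we find scalar polynomials $g\ne0$ and $f$, and a matrix polynomial $R$, such that
$$(g\omega)'=f\omega,\qquad gu=R\omega\tag{9}$$
hold over $\mathcal F$. Moreover $\det R\not\equiv0$, since $Y_\eta$ is a scalar function times $R$.

In terms of the coefficients of $f$ and $g$, the moments $m_n$ of $\omega$ satisfy
$$\sum_{i\ge-1}(ng_{i+1}+f_i)\,m_{n+i}=0.$$
Solving for the highest moment that occurs gives $|m_n|\le Cn\max_{i<n}|m_i|$ for large $n$. Thus $|m_n|\le C_1^{n+1}n!$. By monotone convergence, the trace of a representing measure of $u$ integrates $\cosh\varepsilon x$ for small $\varepsilon$.

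So (9) holds for distributions. Away from the zeros of $g$, it shows that $\omega$ is an analytic solution of $\omega'=\frac{f-g'}{g}\omega$, and that $u=(R/g)\omega$. Write the Hermitian rational matrix $R/g$ as $hQ$, with $h\in\mathbb R(x)$ and $Q$ a polynomial with coprime entries. Then (R) holds with $w=h\omega$.

**Case 2.** Normalize $\mu_0=I$ by a congruence. On the interval we have $W'=WA=A^*W$. The field of meromorphic functions generated over $\mathbb C(x)$ by the entries of $W$ is thus a Picard–Vessiot extension for $Y'=A^*Y$. An element of such an extension that is fixed by all differential automorphisms over $\mathbb C(x)$ lies in $\mathbb C(x)$ [13, Chapter 1].

If $\gamma$ is such an automorphism, then $\gamma W$ solves both differential equations. So $\gamma W=CW=WC'$ with constant matrices $C,C'$. Taking moments shows that $C=C'$ commutes with every $\mu_n$. A proper eigenspace of $C$ and its orthogonal complement would split $u$, so $C$ is scalar.

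Hence $W/\operatorname{tr}W$ and $(\operatorname{tr}W)'/\operatorname{tr}W$ are rational. This gives (R), with $w=0$ outside the interval.

### Step 2: counting singularities

Call $a\in\mathbb R$ a *break point* if $w$ does not agree, on a punctured real neighbourhood of $a$, with a function meromorphic at $a$. For a break point $a$, put $s_a=2$ if $\rho$ has a multiple pole at $a$, and $s_a=1$ otherwise. Put $s_\infty=\max(0,1+\deg\rho)$, where the degree of a rational function is its order of growth at infinity. We claim that
$$\operatorname{ord}_a\det\Phi\ge Ns_a,\qquad\deg\det\Phi\le N(2-s_\infty).\tag{10}$$

Let $d=\deg Q$, let $j\ge2$, and let $q$ be a nonzero entry of $Q\Phi_j$. The columns of $v_j$ lie in $H_j(2j)$. Reading this on an interval where $w\ne0$, we see that
$$q_i=(\partial+\rho)^iq$$
is a polynomial of degree at most $2j-i+d$, for $0\le i\le j$.

If $s_\infty\ge1$, then $\deg q_j=\deg q+j\deg\rho$. Using $i=j$ in this case and $i=0$ otherwise, we get
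$$\deg q\le(2-s_\infty)j+d.$$

At a break point $a$ there are three possibilities.

- The function $\rho$ has a multiple pole. Then $\partial+\rho$ lowers the order at $a$ by at least two, so $\operatorname{ord}_aq\ge2j$.
- It has a simple pole with non-integer residue. Then $\partial+\rho$ lowers the order by exactly one, so $\operatorname{ord}_aq\ge j$.
- Otherwise $w_0'=\rho w_0$ has a nonzero solution meromorphic at $a$, and $w=c_\pm w_0$ on the two sides of $a$, with $c_+\ne c_-$. The distribution $v_j^{(j)}$ is a measure, so $v_j$ is a function of class $C^{j-2}$. This forces $\operatorname{ord}_a(w_0q)\ge j-1$.

In all cases $\operatorname{ord}_aq\ge s_aj-C$, with $C$ independent of $j$. By Lemma 6,
$$\det(Q\Phi_j)=c_j\det Q\,(\det\Phi)^j.$$
Apply the bounds on the entries to this determinant, divide by $j$, and let $j\to\infty$. This proves (10). In particular,
$$s_\infty+\sum_as_a\le2.\tag{11}$$

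### Step 3: the density

Let $J$ be a component of the complement of the break points on which $w\not\equiv0$. Then $w$ is meromorphic on $J$, so it vanishes on no subinterval.

If $s_\infty=0$, nonzero solutions of $w'=\rho w$ behave like powers of $|x|$ at infinity. The exponential moment then forces $w=0$ near both $+\infty$ and $-\infty$. If $s_\infty=1$, they behave like $e^{cx}|x|^\gamma$ with $c\ne0$, so $w=0$ near at least one of $\pm\infty$. Together with (11), this leaves three cases.

- $J$ is bounded. Its endpoints are the only break points, each has $s_a=1$, and $s_\infty=0$.
- $J$ is a half-line. Its endpoint is the only break point, and $s_a=s_\infty=1$.
- $J=\mathbb R$ and $s_\infty=2$.

In each case $w=0$ outside $\overline J$. Normalize $J$ as in the table. Then (10) gives $\det\Phi=c\sigma^N$, so $A$ is holomorphic wherever $\sigma\ne0$.

The Pearson equation gives the identity of rational matrices
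$$Q'+\rho Q=QA.\tag{12}$$
The matrix $Q$ is nowhere zero, so $\rho$ is holomorphic wherever $\sigma\ne0$. By Liouville's formula for $Q'=Q(A-\rho I)$, the determinant of $Q$ has no zeros there.

The poles of $\rho$ at the endpoints are at most simple, and $s_\infty$ is known. So in the three cases $\rho$ is, respectively,
$$\frac\alpha x-\frac\beta{1-x},\qquad\frac\alpha x-c,\qquad c_0-cx.$$
Integrability gives $c>0$. It also gives $\alpha,\beta>-1$, because $Q$ is nonzero at the endpoints. After an affine change of variable, and after absorbing a constant into $Q$, the function $w$ is a classical weight and $Q>0$ on $J$.

### Step 4: there are no atoms

Let $\Omega\ge0$ be the mass of the measure at a point $a$. Since $(u\Phi)'$ is a measure, $u\Phi$ is a function of locally bounded variation. Thus $\Omega\Phi(a)=0$, and the jump of $wQ\Phi$ at $a$ equals $\Omega\Psi(a)$. If $\sigma(a)\ne0$, the first relation gives $\Omega=0$.

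Otherwise we may assume $a=0$, by reflection. Suppose the jump is nonzero. As $w\sim x^\alpha$ with $\alpha>-1$, and $Q\Phi$ is a polynomial, we must have $\alpha=0$ and $Q(0)\Phi(0)=\Omega\Psi(0)$. Multiplying on the left by $\Phi(0)^*$ gives $\Phi(0)^*Q(0)\Phi(0)=0$. Since $Q(0)\ge0$, this implies $Q(0)\Phi(0)=0$, a contradiction.

Hence $\Omega\Phi(0)=\Omega\Psi(0)=0$. By Lemma 6, the columns of $\Phi(0)$ and $\Psi(0)$ span $\mathbb C^N$. So $\Omega=0$.

### Step 5: the reducible case

Suppose $u$ and $v_k$ are both positive definite. Apply the same congruence to both, so that $u$ becomes a direct sum of irreducible functionals. The $P_n$ are then block diagonal. The diagonal blocks of $v_k$ are positive definite, and they are orthogonality functionals for the blocks of $P_n^{[k]}$. So Theorem 1 and Case 1 apply to each summand. ∎

## 4. Proof of Theorem 3

### Necessity

By Theorems 1 and 2 we have $u=wQ\,dx$, where the entries of
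$$Q=\begin{pmatrix}p&q\\q^*&r\end{pmatrix}$$
have no common zero. Choose $\Phi$ with $u\Phi$ Hermitian. Then $Q\Psi$ is Hermitian too.

Let $V$ be the complex span of $p,q,q^*,r$. A real pencil of Hermitian matrices containing a positive definite matrix can be diagonalized by a congruence. So irreducibility gives $\dim V\ge3$.

Put $[f,g]=fg'-f'g$ and $G=\det Q/\sigma^2$. Since $\det\Phi=c\sigma^2$, the matrix $\sigma^2A$ is a polynomial of degree at most $3$. By (12),
$$\operatorname{adj}(Q)\,Q'=\det Q\,(A-\rho I).$$
The off-diagonal entries on the left are $[r,q]$ and $[p,q^*]$. The difference of the diagonal entries is $[r,p]+[q^*,q]$. These three expressions and their conjugates span all the brackets of elements of $V$. Therefore
$$[f,g]\in G\cdot\mathbb C[x]_{\le3}\qquad\text{for all }f,g\in V.\tag{13}$$

**The polynomial $\det Q$ divides $\sigma^2$.** Otherwise, after a reflection if necessary, $0$ is an endpoint and $m=\operatorname{ord}_0\det Q\ge3$. By a congruence, assume $Q(0)=\operatorname{diag}(1,0)$. From (13) we get $(q/p)'=O(x^{m-2})$. Hence $q=O(x^{m-1})$, and $r=(\det Q+qq^*)/p=O(x^m)$.

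The second row of the Hermitian matrix $Q\Psi$ is thus $O(x^2)$. So $p\Psi_{12}+q\Psi_{22}=O(x^2)$, which forces $\Psi_{12}=0$. The second column of $Q\Psi$ is therefore $\Psi_{22}\,(q,r)^T$.

Since $wQ\Phi=\int_0^xwQ\Psi$, the second column $(f,g)^T$ of $Q\Phi$ satisfies $f=O(x^m)$ and $g=O(x^{m+1})$. Consequently
$$\Phi_{12}=\frac{rf-qg}{\det Q}=O(x^m),$$
and so $\Phi_{12}=0$. Now $\Phi$ and $\Psi$ are both lower triangular, contradicting Lemma 7.

**The degree $d$ of $Q$ is $2$.** The space $V$ contains polynomials of degrees $d$ and $d_1$ with $1\le d_1<d$. Their bracket has degree $d+d_1-1\ge d$. By (13),
$$2\le d\le3+\deg G\le3.$$
If $d=3$, then $\det Q$ is a positive multiple of $\sigma^2$, so it is nonnegative on $\mathbb R$. As $Q$ is nowhere zero, $\operatorname{tr}Q$ has no real zero. Then $Q\ge0$ on all of $\mathbb R$, which is impossible in odd degree.

Thus $d=2$ and $\deg G\ge-1$. After the reflection $x\mapsto1-x$ in the Jacobi case if necessary, $\det Q$ is a positive multiple of $x^sy^2$, with $y$ and $s$ as in the table.

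**Normal form.** Write $Q=Q_0x^2+Q_1xy+Q_2y^2$. As a quartic form in $(x,y)$, its determinant is divisible by $y^2$. The matrix $Q_0$ is the leading coefficient of $Q$ if $y=1$, and is $Q(1)$ if $y=1-x$. It is therefore nonzero, singular and positive semidefinite, and we may assume $Q_0=\operatorname{diag}(1,0)$.

The coefficient of $x^3y$ in $\det Q$ gives $(Q_1)_{22}=0$. Hence $r=r_0y^2$ with $r_0>0$, and $q=y(c_1x+c_2y)$. A triangular congruence makes $c_2=0$. Then $c_1\ne0$ by irreducibility, and a diagonal congruence makes $r_0=c_1=1$. Finally, $\det Q=y^2(p-x^2)$ gives $p=x^2+tx^s$ with $t>0$.

### Sufficiency

Let $Q$ be the matrix in (1). It is positive definite on $J$. Its entries span a space of dimension three, so $u$ is irreducible. Put
$$a=\alpha+1,\qquad b=\beta+1,\qquad \ell=(a+1)y-(b+1)x,\qquad\nu=(a+b+2)/t.$$
Define $\kappa$, $\lambda$ and $\Psi$ as follows.

- Hermite: $\kappa=\frac12$, $\lambda=0$, and
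$$\Psi=\begin{pmatrix}-2x&1/t\\1&-(2+1/t)x\end{pmatrix}.$$
- Laguerre, $s=1$: $\kappa=1$, $\lambda=0$, and
$$\Psi=\begin{pmatrix}(a+1)(1+1/t)-x&1/t\\-(a+1)x/t&a-(1+1/t)x\end{pmatrix}.$$
- Laguerre, $s=2$: $\kappa=0$, $\lambda=1/a$, and
$$\Psi=\begin{pmatrix}a+2+1/t-x&\lambda/t\\-(1+1/t)x&a+1-(1+\lambda+\lambda/t)x\end{pmatrix}.$$
- Jacobi, $s=1$: $\kappa=(1+t)/b$, $\lambda=0$, and
$$\Psi=\begin{pmatrix}\ell+(a+1)\kappa y/t&y/t\\-(a+1)\kappa x/t&\ell-1-x/t\end{pmatrix}.$$
- Jacobi, $s=2$: $\kappa=(1+t)/b$, $\lambda=1/a$, and
$$\Psi=\begin{pmatrix}\ell+\kappa\nu y&\lambda\nu y\\-\kappa\nu x&(1+\lambda)(\ell-1)-\lambda\nu x\end{pmatrix}.$$

Set $\widetilde Q=Q+\operatorname{diag}(\kappa x^s,\lambda y^2)$. In each case, multiplying out gives $(w\sigma\widetilde Q)'=wQ\Psi$. Also
$$\Phi:=\sigma Q^{-1}\widetilde Q=\sigma I+\frac\sigma t\begin{pmatrix}\kappa&-\lambda y/x\\-\kappa x/y&\lambda(1+t)\end{pmatrix}$$
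is a polynomial of degree at most $2$.

The function $w\sigma\widetilde Q$ is positive definite on $J$ and vanishes at its ends. So (P) holds with $u\Phi$ positive definite. This new weight is again of the form (1), after a diagonal congruence if $\lambda\ne0$. The assertion about all higher derivatives follows by induction. ∎

## 5. Proof of Theorem 4

Both densities are positive semidefinite, and positive definite on an interval. So both functionals are positive definite. Both measures have exponential moments and are therefore determined by their moments. The values of each density span a three-dimensional space of matrices, so both functionals are irreducible.

**The functional $u_1$.** Write $u_1=e^{-x}Q\,dx$ and put
$$\Phi=\begin{pmatrix}3x&-x^2\\-2&2x\end{pmatrix},\qquad\Psi=\begin{pmatrix}3-4x&-2x\\3&6-x\end{pmatrix}.$$
Then $\det\Phi=4x^2$, and
$$Q\Phi=\begin{pmatrix}3x+x^2&x^3-x^2\\x^3&x^4\end{pmatrix},\qquad (Q\Phi)'-Q\Phi=Q\Psi.$$
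Since $Q\Phi$ vanishes at $0$, equation (P) holds.

The orthogonality functionals of $(P_n^{[1]})$ are the $u_1\Phi C$ with $C=(c_{ij})$ invertible. If one of them were Hermitian, its off-diagonal entries would give
$$c_{12}(3x+x^2)+c_{22}(x^3-x^2)=\bar c_{11}x^3+\bar c_{21}x^4.$$
This forces $C=0$, which proves part 1.

**The functional $u_2$.** Its density has four jumps, each of rank one. Continuity of $u_2f$ therefore imposes at most four linear conditions on $f$ in the six-dimensional space $\mathcal P_2$. When they hold, $(u_2f)'=u_2f'$. Thus $\dim H_1(2)\ge2$. Lemma 5 gives (E), and hence (P).

The measure is not of the form described in Theorem 2. So no $(P_n^{[k]})$ with $k\ge1$ is orthogonal for a Hermitian functional.

Now suppose $\sum_{i\le m}P_n^{(i)}G_i=\Lambda_nP_n$ for all $n$. We use adjoints of such operators, an idea due to Grünbaum and Tirao [6]. The operator $L=\sum_iG_i^*\partial^i$ on $\mathcal P$ preserves each space $P_n^*\mathbb C^2$. These spaces are mutually orthogonal for $\langle f,g\rangle=\int f^*u_2g$. So $L$ has an adjoint $L^\dagger$ on $\mathcal P$, and neither operator raises degrees.

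Multiplication by $x$ is symmetric, and $(\operatorname{ad}x)^{m+1}L=0$. Hence $(\operatorname{ad}x)^{m+1}L^\dagger=0$, which means that $L^\dagger$ is a differential operator with polynomial coefficients.

By polynomial approximation in $C^m[-2,2]$, the identity $\langle Lf,g\rangle=\langle f,L^\dagger g\rangle$ extends to smooth $f,g$. Let $L^+$ be the formal adjoint of $L$ for Lebesgue measure. Test functions supported in each of the three intervals give
$$L^+E=EL^\dagger\qquad\text{for }E=E_1,\ I,\ E_2.$$
So $L^+=L^\dagger$, and its coefficients commute with $E_1$ and $E_2$. They are therefore scalar, and so are the coefficients of $L$.

Since $E_1,I,E_2$ are linearly independent, the scalar operators $L$ and $L^\dagger$ are adjoint on polynomials over each of the three intervals separately. Hence the Legendre polynomial of degree $n$ of each interval is an eigenfunction of $L$. Its eigenvalue $\theta(n)$ is the coefficient of $x^n$ in $Lx^n$, which is a polynomial in $n$.

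If $\theta$ were nonconstant, then for large $n$ the value $\theta(n)$ would differ from all earlier values. The monic eigenpolynomial of degree $n$ would then be unique. This is impossible, because the Legendre polynomials of disjoint intervals have different zeros. So $\theta$ is constant, and $L=\theta I$. ∎
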